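\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{The asymptotically optimal bound for\\ smaller subgraphs of minimum degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s, Faudree, Rousseau and Schelp conjectured in 1990 that in a graph with
$n\geq k+1$ vertices and $(k-1)(n-k+2)+\binom{k-2}{2}+1$ edges, some subgraph of
minimum degree at least $k$ omits $\epsilon_k n$ vertices, where $\epsilon_k>0$
depends only on $k$. Following work of Mousset, Noever and \v{S}kori\'c, this was
proved by Sauermann with $\epsilon_k=\Omega(k^{-3})$. We show that one can take
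$\epsilon_k=1/(2(k+12)^2)$, and we give a construction showing that the best possible
value is $(1+o(1))/(2k^2)$. We also show that the order of magnitude $k^{-2}$ does not
change if the graph is given any fixed number of further edges.
\end{abstract}

\section{Introduction}

For $k\geq 2$, let
\[ t_k(n)\coloneqq (k-1)(n-k+2)+\binom{k-2}{2}=(k-1)n-\binom k2+1. \]
A graph with $n\geq k-1$ vertices and at least $t_k(n)$ edges always has a subgraph of
minimum degree at least $k$. Indeed, the bound on the number of edges survives the
deletion of a vertex of degree less than $k$, and no graph on $k-1$ vertices satisfies
it. With exactly $t_k(n)$ edges, the subgraph may have to use every vertex, as it does in
the join of $K_{k-2}$ and a cycle. Erd\H{o}s, Faudree, Rousseau and Schelp, who made
these observations, expected that one more edge saves a constant fraction of the
vertices. The case $k=3$ of their conjecture goes back to Erd\H{o}s.

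\begin{conjecture}[Erd\H{o}s, Faudree, Rousseau, Schelp~\cite{EFRS}]\label{conj:main}
  For each $k\geq 2$ there is an $\epsilon_k>0$ such that every graph with $n\geq k+1$
  vertices and $t_k(n)+1$ edges has a subgraph of minimum degree at least $k$ and order
  at most $(1-\epsilon_k)n$.
\end{conjecture}

It was shown in~\cite{EFRS} that $\lfloor\sqrt{n/(6k^3)}\rfloor$ vertices can be
omitted. Mousset, Noever and \v{S}kori\'c~\cite{MNS} raised this to
$\Omega(n/(k^5\log n))$, and Sauermann then proved the conjecture. Her bound is the
strongest one that we are aware of:

\begin{theorem}[Sauermann~\cite{Sauermann}]\label{thm:sauermann}
  Let $k\geq 3$ and $1\leq t\leq \binom k2-2$ be integers. Every graph with $n\geq k-1$
  vertices and at least $(k-1)n-t$ edges has a subgraph of minimum degree at least $k$
  and order at most $n-n/\max\{10^4k^2,100kt\}$.
\end{theorem}

Conjecture~\ref{conj:main} corresponds to $t=\binom k2-2$, where this gives an
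$\epsilon_k$ of order $k^{-3}$. Our main result gains a factor of order $k$:

\begin{theorem}\label{thm:main}
  Let $k\geq 2$. Every graph with $n\geq k+1$ vertices and at least $t_k(n)+1$ edges has
  a subgraph of minimum degree at least $k$ and order at most
  \[ n-\frac{n}{2(k+12)^2}. \]
\end{theorem}

Neither the exponent of $k$ nor the leading constant can be improved:

\begin{theorem}\label{thm:sharp}
  Let $k\geq 4$ and let $q\leq k-2$ be a prime power. For every sufficiently large $n$,
  there is a graph with $n$ vertices and $t_k(n)+1$ edges in which every subgraph of
  minimum degree at least $k$ has order at least $n-\lceil (n-1)/(2q^2+2q+1)\rceil$.
\end{theorem}

Let $\epsilon_k^*$ be the largest constant for which Conjecture~\ref{conj:main} holds.
By the prime number theorem we may take $q=(1-o(1))k$, so the two theorems give
\[ \epsilon_k^*=\frac{1+o(1)}{2k^2}\qquad\text{as }k\to\infty. \]
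If $k-2$ is a prime power, they even give $1/\epsilon_k^*=2k^2+O(k)$. We do not determine
the lower-order terms.

One might hope to omit many more vertices when the single extra edge is replaced by a
large number of extra edges. It turns out that this gains at most an absolute constant
factor:

\begin{theorem}\label{thm:surplus}
  Let $k\geq 3$ and $r\geq 1$. For infinitely many $n$, there is a graph with $n$
  vertices and $t_k(n)+r$ edges in which every subgraph of minimum degree at least $k$
  has order at least $n-4n/k^2$.
\end{theorem}

In particular, the optimal fraction of omitted vertices is $\Theta(k^{-2})$ throughout
the range of $t$ in Theorem~\ref{thm:sauermann}. Our proofs do not rely on the theorems
of~\cite{EFRS,MNS,Sauermann}, but they use several ideas from these papers, which we
point out where they occur.

All graphs are finite and simple, and subgraphs are non-empty. We write $e_G$ for the
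number of edges of $G$ and $V_i(G)$ for the set of its vertices of degree exactly $i$.
When $G$ is understood, $e(X)$ is the number of edges inside a vertex set $X$, $e(X,Y)$
is the number of edges between disjoint sets $X$ and $Y$, and $e(v,X)$ is the number of
neighbors of a vertex $v$ in $X$. Two vertex sets are \emph{separated} if they are
disjoint and no edge joins them. Finally, $x^+\coloneqq\max\{x,0\}$.

\section{Proof of Theorem~\ref{thm:main}}

Fix $k\geq 2$ and suppose that $G=(V,E)$ is a counterexample whose number of vertices $n$
is as small as possible. After deleting edges, we may assume that $e_G=t_k(n)+1$. Set
\[ d\coloneqq k-1,\qquad m\coloneqq k+12,\qquad \rho\coloneqq \frac{n}{2m^2}. \]
Call $X\subseteq V$ \emph{removable} if $G-X$ has a subgraph of minimum degree at least
$k$. By assumption, every removable set has fewer than $\rho$ vertices.

\begin{definition}[Cost]\label{def:cost}
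  The \emph{cost} of a vertex $v$ is $c(v)\coloneqq\deg(v)-d$. The cost of a set
  $X\subseteq V$ is
  \[ c(X)\coloneqq \sum_{v\in X}c(v)-e(X)=e_G-e_{G-X}-d|X|. \]
\end{definition}

Note that
\begin{equation}\label{eq:union}
  c(X\cup Y)=c(X)+c(Y)-e(X,Y)\qquad\text{for disjoint $X$ and $Y$,}
\end{equation}
and that $c(X\cup Y)\leq c(X)+c(Y)-c(X\cap Y)$ for arbitrary $X$ and $Y$. Moreover,
\begin{equation}\label{eq:rest}
  e_{G-X}=t_k(n-|X|)+1-c(X).
\end{equation}
The first part of the following claim is the reduction used in
\cite[Claim~2.1]{Sauermann}.

\begin{claim}\label{claim:cost}
  Let $X\subseteq V$ with $1\leq |X|\leq n-d$. Then $c(X)\geq 1$, and if $c(X)=1$, then
  $X$ is removable.
\end{claim}
\begin{proof}
  Let $n'=n-|X|\geq k-1$. If $c(X)\leq 0$, then $G-X$ has at least $t_k(n')+1$ edges
  by~\eqref{eq:rest}. This is impossible for $n'\in\{k-1,k\}$, and for $n'\geq k+1$ it
  makes $G-X$ a smaller counterexample. If $c(X)=1$, then $G-X$ has $t_k(n')$ edges, so
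  $X$ is removable by the observation at the start of the introduction.
\end{proof}

In particular, $G$ has minimum degree at least $k$. Also, some single vertex is
removable: a vertex of degree $k$ if there is one, and any vertex otherwise. Hence
$\rho>1$, and so $d<m^2\rho=n/2$.

Next we show that the cost of $X$ limits how far the degrees in $G-X$ can drop below $d$.
Define
\[ \sigma(X)\coloneqq\sum_{v\notin X}\bigl(e(v,X)-c(v)\bigr)^+
   =\sum_{v\notin X}\bigl(d-\deg_{G-X}(v)\bigr)^+. \]

\begin{claim}\label{claim:sigma}
  Let $X\subseteq V$ be non-empty.
  \begin{enumerate}[(i)]
    \item If $|X|\leq n-d$, then $\sigma(X)\leq 2c(X)+d$.
    \item If in addition $|X|+c(X)\leq n-d$, then $\sigma(X)\leq c(X)$.
  \end{enumerate}
\end{claim}
\begin{proof}
  For $v\notin X$ let $a_v=e(v,X)-c(v)$, and let $S=\{v\notin X: a_v\geq 1\}$. For every
  $S'\subseteq S$ we have
  \begin{equation}\label{eq:absorb}
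    c(X\cup S')\leq c(X)-\sum_{v\in S'}a_v.
  \end{equation}
  If $|X\cup S|\leq n-d$, then \eqref{eq:absorb} and Claim~\ref{claim:cost} give
  $\sigma(X)<c(X)$, and both statements hold. Otherwise, choose $S'\subseteq S$ with
  $|X\cup S'|=n-d$ and put $c'=c(X\cup S')$. Then $1\leq c'\leq c(X)-|S'|$, so
  $|X|+c(X)>n-d$ and only (i) needs to be proved. The set $K=V\setminus(X\cup S')$ has
  $d$ vertices, and $e(K)=\binom d2+2-c'$ by~\eqref{eq:rest}. Therefore
  \[ \sum_{v\in K}a_v^+\leq\sum_{v\in K}\bigl(d-e(v,K)\bigr)=d^2-2e(K)=d+2c'-4. \]
  Together with~\eqref{eq:absorb}, this gives
  $\sigma(X)\leq (c(X)-c')+(d+2c'-4)\leq 2c(X)+d$.
\end{proof}

Before continuing, we describe the plan. As in~\cite{EFRS,MNS,Sauermann}, the vertices of
degree $k$ play a special role, since deleting a neighbor of such a vertex forces further
deletions. The main step is to show that there are at most about $k\rho$ of them. Their
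neighborhoods then cover at most about $k^2\rho\approx n/2$ vertices. When we delete
vertices from the other half, the main obstacle comes from pairs with a common neighbor of
degree $k+1$. We show that at most about $n/2$ vertices have degree $k+1$, so these pairs
form a graph of average degree at most about $k^2$. A suitable independent set in this
graph is then a removable set of size about $n/(2k^2)$. The use of such conflict graphs
together with Tur\'an's theorem is taken from~\cite{MNS}.

\begin{claim}\label{claim:degk}
  We have $|V_k(G)|\leq (k+16)\rho$.
\end{claim}

We prove Claim~\ref{claim:degk} in Section~\ref{sec:degk}, and first deduce the theorem
from it. Let $B$ be the set of vertices that have no neighbor of degree $k$. By
Claim~\ref{claim:degk},
\begin{equation}\label{eq:B}
  |V\setminus B|\leq k(k+16)\rho\leq (m^2-8m)\rho
  \qquad\text{and so}\qquad |B|\geq (m^2+8m)\rho.
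\end{equation}
We will use twice that a set $I$ is removable if every vertex of $G$ has at least $k$
neighbors outside $I$, that is, if $e(v,I)<c(v)$ for all $v\in V$.

\begin{claim}\label{claim:degk1}
  Fewer than $5m\rho$ vertices of $B$ have degree $k+1$.
\end{claim}
\begin{proof}
  Suppose that $X\subseteq B$ consists of $x=\lceil 5m\rho\rceil$ vertices of degree
  $k+1$. Then $x\leq n/2$ and $c(X)=2x-e(X)$. For every $v\in V$ put
  $a_v=e(v,X)-c(v)$, and note that $a_v\leq d$. By Claim~\ref{claim:sigma}~(i),
  \[ \sum_{v\in V}a_v^+\leq\sigma(X)+2e(X)\leq 4x+d. \]
  A vertex $v$ with $a_v\geq 0$ has a neighbor in $B$, so $c(v)\geq 2$ and
  $e(v,X)\geq a_v+2$. Define a graph $F$ on $X$ by placing, for each such $v$, a clique on
  some $a_v+2$ of its neighbors in $X$. An independent set $I$ of $F$ misses at least
  $a_v+1$ vertices of this clique. Thus $e(v,I)<c(v)$ for all $v\in V$, and $I$ is
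  removable. On the other hand,
  \[ 2e_F\leq\sum_{v:\,a_v\geq 0}(a_v+1)(a_v+2)\leq 2n+(d+3)(4x+d), \]
  and hence $x+2e_F\leq (4k+9)x+4m^2\rho+m^2\leq 4mx+5m^2\rho\leq 5mx$. By Tur\'an's
  theorem, $F$ has an independent set of size at least
  $x^2/(x+2e_F)\geq x/(5m)\geq\rho$, a contradiction.
\end{proof}

By~\eqref{eq:B} and Claim~\ref{claim:degk1}, we have $|V_{k+1}(G)|\leq (m^2-3m)\rho$. Now
let $F$ be the graph on $B$ in which two vertices are adjacent if they have a common
neighbor of degree $k+1$ in $G$. Writing $y_v\coloneqq\deg_F(v)+1$, we have
\begin{equation}\label{eq:y}
  \sum_{v\in B}y_v\leq n+k(k+1)|V_{k+1}(G)|\leq (m^4-3m^3+2m^2)\rho.
\end{equation}
For each vertex of $G$ of degree at least $k+2$, fix $k+2$ of its neighbors and call every
triple of these neighbors \emph{dangerous}. There are at most
$n\binom{k+2}{3}\leq nm^3/6$ dangerous triples. If $I\subseteq B$ is independent in $F$
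and contains no dangerous triple, then every vertex of $G$ has at least $k$ neighbors
outside $I$, so $I$ is removable.

We find such a set by adapting the random-order proof of Tur\'an's theorem
(see~\cite{AlonSpencer}). Order $B$ uniformly at random, and let $I_0$ be the set of
vertices that precede all their neighbors in $F$. This set is independent in $F$, and it
contains $v$ with probability $1/y_v$. Let $\pi_v\coloneqq\min\{1/y_v,2/m^2\}$, and obtain
$I_1$ from $I_0$ by keeping each $v$ independently with probability $y_v\pi_v$. Since
$\pi_v\geq 2/m^2-y_v/m^4$, it follows from \eqref{eq:B} and~\eqref{eq:y} that
\[ \mathbb E|I_1|=\sum_{v\in B}\pi_v\geq\frac{2|B|}{m^2}-\frac1{m^4}\sum_{v\in B}y_v
   \geq\Bigl(1+\frac{19}{m}-\frac2{m^2}\Bigr)\rho. \]
Let $u_1,u_2,u_3\in B$ be distinct and pairwise non-adjacent in $F$, and let $N_i$ consist
of $u_i,\dots,u_3$ and their neighbors in $F$. If $u_1,u_2,u_3$ belong to $I_0$ and appear
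in this order, then $u_i$ is the first element of $N_i$ for $i=1,2,3$. As
$N_{i+1}\subseteq N_i\setminus\{u_i\}$, these three events are independent, and the $i$th
has probability $1/|N_i|\leq 1/y_{u_i}$. Summing over the six orders, we see that the
triple is contained in $I_1$ with probability at most
$6\pi_{u_1}\pi_{u_2}\pi_{u_3}\leq 48/m^6$. So the expected number of dangerous triples in
$I_1$ is at most $8n/m^3=16\rho/m$. Deleting one vertex from each of them leaves a
removable set of expected size at least $(1+3/m-2/m^2)\rho>\rho$. This contradiction
proves Theorem~\ref{thm:main}, subject to Claim~\ref{claim:degk}.

\subsection{Proof of Claim~\ref{claim:degk}}\label{sec:degk}

We group the vertices of degree $k$ into blocks, which are a variant of the maximal good
sets of~\cite{MNS}. Following the idea of Sauermann~\cite{Sauermann}, we then go through
the blocks from largest to smallest and distribute many of them among $O(k)$ disjoint
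removable sets. The new ingredient is Lemma~\ref{lemma:merge}, which shows that about
$k/2$ such sets can absorb half of the blocks.

\begin{definition}[Block]
  A set $X$ is \emph{tight} if $1\leq|X|\leq n-d$ and $c(X)=1$. A \emph{block} is a tight
  set that is maximal under inclusion.
\end{definition}

Every vertex of degree $k$ lies in a block. By Claim~\ref{claim:cost}, tight sets have
fewer than $\rho$ vertices. If two tight sets intersect or are joined by an edge, then
their union has fewer than $2\rho\leq n-d$ vertices and cost at most $1$; in the first case
we use that their intersection has cost at least $1$. Thus the union is tight. It follows
that distinct blocks are separated.

\begin{definition}[Closed set]
  An \emph{atom} is either a block or a single vertex that lies in no block. A set $X$
  \emph{captures} an atom $A$ if $A\cap X=\emptyset$ and $e(A,X)\geq c(A)$. A set is
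  \emph{closed} if it is a union of atoms and captures no atom.
\end{definition}

The atoms partition $V$, and each has cost at least $1$.

\begin{claim}\label{claim:closed}
  Closed sets have the following properties.
  \begin{enumerate}[(i)]
    \item Every block is closed.
    \item If $X$ is closed, then every block is contained in $X$ or separated from $X$.
    \item Every closed set $X\neq V$ is removable.
  \end{enumerate}
\end{claim}
\begin{proof}
  If a block $C$ captured an atom $A$, then $c(C\cup A)\leq 1$ by~\eqref{eq:union} and
  $|C\cup A|<2\rho$, so $C\cup A$ would be a larger tight set. This proves (i). Part (ii)
  holds because blocks have cost $1$. For (iii), let $v\notin X$. If $v$ lies in a block,
  then it has no neighbor in $X$ by (ii), and otherwise $e(v,X)<c(v)$. In both cases $v$
  has degree at least $k$ in $G-X$.
\end{proof}

\begin{lemma}\label{lemma:merge}
  Let $s,f\geq 1$ and let $X_1,\dots,X_s,Y_1,\dots,Y_f$ be non-empty, pairwise separated
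  closed sets whose union $Z$ satisfies $|Z|\leq n/2$ and $|Z|+c(Z)\leq n/2$. Call a pair
  $(i,j)$ \emph{mergeable} if some closed set of cost at most $c(X_i)+c(Y_j)$ contains
  $X_i\cup Y_j$ and is separated from $Z\setminus(X_i\cup Y_j)$. Then the number of pairs
  that are not mergeable is at most
  \[ \Bigl(\frac d4+2\Bigr)c(Z)+2d. \]
\end{lemma}

\begin{proof}
  We first set aside $d$ vertices, so that Claim~\ref{claim:sigma} will apply to all sets
  that we construct. Let $R$ be the set of vertices that lie neither in $Z$ nor in a
  block, and let $g$ be the number of blocks outside $Z$. These blocks are separated from
  each other and from $Z$, so
  \[ 1+g\leq c(Z)+g=c(V\setminus R)\leq e_G-d(n-|R|)\leq 1+d|R|. \]
  If $|R|<d$, then $g\leq d^2$ and $n\leq |Z|+d^2\rho+d<n/2+m^2\rho=n$, which is absurd.
  So we can fix a set $K\subseteq R$ of $d$ vertices.

  For every pair $P=(i,j)$ we choose a union of atoms $M_P\subseteq V\setminus(Z\cup K)$,
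  and we write $Z_P\coloneqq X_i\cup Y_j\cup M_P$. We require that for every $P=(i,j)$,
  \begin{enumerate}[(a)]
    \item $M_P$ is separated from $Z\setminus(X_i\cup Y_j)$ and from all $M_Q$ with
      $Q\neq P$, and
    \item $c(Z_P)\leq c(X_i)+c(Y_j)$.
  \end{enumerate}
  These conditions hold if all $M_P$ are empty. Among all valid choices, take one for which
  $W\coloneqq Z\cup\bigcup_P M_P$ is largest. By (a), (b) and~\eqref{eq:union}, we have
  $c(M_P)\leq e(M_P,Z)$ for all $P$, and thus
  \begin{equation}\label{eq:W}
    c(W)=c(Z)+\sum_P\bigl(c(M_P)-e(M_P,Z)\bigr)\leq c(Z).
  \end{equation}
  For an atom $A$ outside $W$, put
  \[ a(A)\coloneqq e(A,W)-c(A)\qquad\text{and}\qquad
     b(A)\coloneqq\bigl(e(A,Z)-c(A)\bigr)^+. \]
  Let $\mathcal A_1$ be the set of atoms outside $W\cup K$ with $a(A)\geq 1$, let
  $\mathcal A_2$ be the set of atoms in $K$ with $a(A)\geq 0$, and let
  $\mathcal A=\mathcal A_1\cup\mathcal A_2$.

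  \medskip\noindent
  \emph{Step 1: if $P$ is not mergeable, then $Z_P$ captures a member of $\mathcal A$.}
  By (a) and (b), the set $Z_P$ cannot be closed, so it captures some atom $A$. This atom
  is not in $Z$, because $Z\setminus Z_P$ is separated from $Z_P$. If $A\subseteq M_Q$ for
  some $Q\neq P$, then by (a) all edges from $A$ to $Z_P$ end in $Z_P\cap Z_Q$, so
  $Z_P\cap Z_Q$ captures $A$. This is impossible, as $Z_P\cap Z_Q$ is either empty or one
  of the given closed sets. Hence $A$ lies outside $W$, and clearly $a(A)\geq 0$. If
  $A\notin\mathcal A$, then $A\cap K=\emptyset$ and $a(A)=0$, so all edges from $A$ to $W$
  end in $Z_P$. Adding $A$ to $M_P$ then preserves (a) and (b), contrary to the choice of
  $W$.

  \medskip\noindent
  \emph{Step 2: each $A\in\mathcal A$ is captured by at most $a(A)+1+b(A)^2/4$ of the sets
  $Z_P$.}
  Write $a=a(A)$ and $b=b(A)$. Call a pair $(i,j)$ \emph{direct} if $X_i\cup Y_j$ already
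  captures $A$. If $Z_P$ captures $A$ and $P$ is not direct, then there is an edge from $A$
  to $M_P$.

  Suppose first that there is no direct pair. If some $Z_P$ captures $A$, then at most $a$
  edges go from $A$ to $W\setminus Z_P$, so at most $a$ further sets $Z_Q$ capture $A$.

  Now suppose that $(i,j)$ is a direct pair. Then $e(A,Z)=c(A)+b$, and at most $b$ edges go
  from $A$ to $Z\setminus(X_i\cup Y_j)$. So at most $b+2$ of the sets
  $X_1,\dots,X_s,Y_1,\dots,Y_f$ send an edge to $A$. Since each of these sets is closed,
  both members of a direct pair must send an edge to $A$. Thus there are at most
  $(b+2)^2/4$ direct pairs. The number of other pairs $P$ for which $Z_P$ captures $A$ is
  at most $e(A,W\setminus Z)=a-b$. The sum of these two bounds is $a+1+b^2/4$.

  \medskip\noindent
  \emph{Step 3: summing over $\mathcal A$.}
  If $A\in\mathcal A$ is a block, then $b(A)=0$ by Claim~\ref{claim:closed}~(ii). If $A$ is
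  a single vertex, then $b(A)\leq d$. By Claim~\ref{claim:sigma}~(ii),
  \[ \sum_{A\in\mathcal A}b(A)^2\leq d\,\sigma(Z)\leq d\,c(Z). \]
  Let $W'$ be the union of $W$ and the members of $\mathcal A_1$. By~\eqref{eq:union},
  \[ \sum_{A\in\mathcal A_1}\bigl(a(A)+1\bigr)\leq 2\sum_{A\in\mathcal A_1}a(A)
     \leq 2c(W)-2c(W'). \]
  Since $W'$ is disjoint from $K$, Claim~\ref{claim:sigma}~(i) applies to $W'$ and gives
  \[ \sum_{A\in\mathcal A_2}\bigl(a(A)+1\bigr)\leq\sigma(W')+d\leq 2c(W')+2d. \]
  By Steps 1 and 2, at most $d\,c(Z)/4+2c(W)+2d$ pairs are not mergeable, and the lemma
  follows from~\eqref{eq:W}.
\end{proof}

We can now prove Claim~\ref{claim:degk}. Let $s\coloneqq\lceil d/2\rceil+8$, so that
$2s\leq k+16$, and suppose for a contradiction that the blocks cover more than $2s\rho$
vertices. List the blocks in order of non-increasing size, and let $C_1,\dots,C_N$ be the
shortest initial segment that covers more than $2s\rho$ vertices. As every block has fewer
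than $\rho$ vertices, we have
\[ 2s<N\leq |C_1|+\dots+|C_N|\leq(2s+1)\rho. \]

We grow pairwise separated closed sets $X_1,\dots,X_s$, starting from $X_i=C_i$. By
Claim~\ref{claim:closed}~(iii), each of them always has fewer than $\rho$ vertices. At any
moment, let $h_j$ be the number of blocks among $C_1,\dots,C_j$ that are contained in
$X_1\cup\dots\cup X_s$. Our aim is to reach $h_j\geq j/2$ for all $j\leq N$, and for
$j\leq 2s$ this holds from the start. We treat $j=2s+1,\dots,N$ in turn, and while treating
$j$ we maintain the inequality
\begin{equation}\label{eq:invariant}
  c(X_1)+\dots+c(X_s)\leq h_j.
\end{equation}
It holds initially, and it is preserved when we pass from $j$ to $j+1$.

Suppose that $h_j<j/2$. Let $Y_1,\dots,Y_f$ be the $f=j-h_j>j/2$ blocks among
$C_1,\dots,C_j$ that are not contained in $X_1\cup\dots\cup X_s$. By
Claim~\ref{claim:closed}, the sets $X_1,\dots,X_s,Y_1,\dots,Y_f$ are closed and pairwise
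separated. Their union $Z$ satisfies $|Z|\leq(3s+1)\rho$, and
$c(Z)\leq h_j+f=j\leq(2s+1)\rho$ by~\eqref{eq:invariant}. Since $5s+2\leq m^2$,
Lemma~\ref{lemma:merge} applies. Using $j>2s>d$, we see that the total number of pairs is
\[ sf>\Bigl(\frac d4+4\Bigr)j\geq\Bigl(\frac d4+2\Bigr)c(Z)+2d. \]
Hence some pair $(i,\ell)$ is mergeable, and we replace $X_i$ by the corresponding closed
set containing $X_i\cup Y_\ell$. The sets $X_1,\dots,X_s$ stay pairwise separated. The left
side of~\eqref{eq:invariant} increases by at most one, and the right side increases by at
least one. We repeat this until $h_j\geq j/2$.

The sets $X_i$ never shrink, so in the end $h_j\geq j/2$ for all $j\leq N$. Let
$w_j=|C_j|$ for $j\leq N$ and let $w_{N+1}=0$. Summation by parts gives
\[ s\rho>\sum_{i=1}^s|X_i|\geq\sum_{j=1}^N h_j(w_j-w_{j+1})
   \geq\frac12\sum_{j=1}^N j(w_j-w_{j+1})=\frac12\sum_{j=1}^N w_j>s\rho. \]
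This contradiction shows that the blocks cover at most $2s\rho\leq(k+16)\rho$ vertices.
Since they cover $V_k(G)$, the claim follows. \qed

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:surplus}}

We keep the notation $d=k-1$ and the cost function from Definition~\ref{def:cost}. In both
constructions, the graph $G$ has a vertex set $T$ such that $H\coloneqq G-T$ is the $d$th
power of a path on $h\geq k+1$ vertices. The graph $H$ has $t_k(h)-1$ edges, so
\begin{equation}\label{eq:count}
  e_G=t_k(n)-1+c(T).
\end{equation}
Every vertex of $T$ will have degree $k$ or $k+1$. Those of degree $k$ are arranged in
disjoint induced paths, which we call \emph{legs}. Each leg has cost $1$.

Let $X$ be the set of vertices omitted by some subgraph of $G$ of minimum degree at least
$k$. We will bound $|X|$ using three rules:
\begin{enumerate}[(R1)]
  \item A leg that meets $X$ or has a neighbor in $X$ is contained in $X$.
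  \item A vertex of degree $k+1$ with two neighbors in $X$ belongs to $X$.
  \item The set $T$ is not contained in $X$.
\end{enumerate}
The first two are immediate. The third holds because in any subgraph of $H$, the vertex
that comes first on the path has degree at most $d$.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $L=\lceil(n-1)/(2q^2+2q+1)\rceil$ and take $L$ disjoint affine planes of order $q$.
Each has $q^2$ points and $q+1$ parallel classes of $q$ lines, and we index the classes by
$\mathbb Z_{q+1}$. The set $T$ consists of a vertex $z$, vertices $p_{i,j}$ for
$i\in\mathbb Z_{q+1}$ and $1\leq j\leq L$, and all lines of all planes. Together with the
points, this makes $1+(2q^2+2q+1)L$ vertices. We discard at most $2q^2+2q$ points so that
exactly $n$ vertices remain, and we place $H$ on the remaining points. For large $n$, there
are at least $k+1$ of them. The other edges are as follows.
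\begin{enumerate}
  \item For each $i$, the vertices $p_{i,1},\dots,p_{i,L}$ form a leg $P_i$ in this order,
    and $p_{i,1}$ is joined to $z$.
  \item Each line of class $i$ in the $j$th plane is joined to $p_{i,j}$ and to all
    remaining points on the line.
  \item For each $i$, the $qL$ lines of class $i$ form a path $Q_i$, whose first vertex is
    also joined to $p_{i+1,L}$.
\end{enumerate}
So far, the vertices on legs have degree at most $q+2\leq k$, and the other vertices of $T$
have degree at most $q+3\leq k+1$. We add arbitrary edges between $T$ and $H$ to make these
degrees exactly $k$ and $k+1$, respectively. The tree formed by $z$ and the legs has cost
$2$. Every line has cost $2$ and accounts for two further edges inside $T$, one from item~2
and one from item~3. Hence $c(T)=2$, and $e_G=t_k(n)+1$ by~\eqref{eq:count}.

We claim that $|X|\leq L$. If $X$ contains a line of class $i$, then it contains $P_i$ by
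(R1), then all of $Q_i$ by (R2), and then $P_{i+1}$ by (R1). If $X$ contains two legs, then
it contains $z$ by (R2). If $X$ contains $z$, then it contains every leg, hence the first
vertex of every $Q_i$, and hence all of $T$, contrary to (R3). So $X$ contains neither $z$
nor a line, and it meets at most one leg.

If $X$ contains a leg $P_i$, then it contains no point, since the line of class $i$ through
this point would have two neighbors in $X$. Thus $|X|=L$. Otherwise, $X$ consists of
points. It contains at most one point from each plane, since the line through two such
points would have two neighbors in $X$. Again $|X|\leq L$. \qed

\subsection{Proof of Theorem~\ref{thm:surplus}}

We may assume that $r\geq 2$, since the case $r=1$ then follows by deleting an edge. Choose
$J\geq 1$ such that $(r/(r+1))^{2^{J-1}}\leq 1/d$. We arrange the legs in levels
$0,\dots,J$, starting with $r+1$ legs on level $0$. For every $j<J$ and every pair of
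distinct legs on level $j$, we create a vertex called a \emph{hub} and $d$ new legs on
level $j+1$. The hub is joined by one edge to each of the two old legs (its
\emph{parents}) and to an end vertex of each of the $d$ new legs (its \emph{children}), so
it has degree $k+1$. We give the legs on levels below $J$ a fixed length that allows each
of their vertices to be adjacent to at most one hub. The set $T$ consists of all hubs and
legs.

Let $\ell\geq 3$ be the number of legs on level $J$. For a large integer $u$, let each of
them have $L=u\binom{\ell-1}{2}$ vertices. For every triple of legs on level $J$, the graph
$H$ has $(k-2)u$ vertices, each joined by one edge to each leg of the triple. Thus
$h=(k-2)u\binom\ell3=(k-2)\ell L/3$. Every leg on level $J$ receives $(k-2)L$ of these
edges, and we spread them evenly over its vertices. Now all vertices on legs have degree at
most $k$, and we add edges to $H$ to make their degrees exactly $k$. If there are $g$ hubs,
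then
\[ c(T)=(r+1+dg)+2g-(k+1)g=r+1, \]
so $e_G=t_k(n)+r$ by~\eqref{eq:count}.

Let $x_j$ be the fraction of the legs on level $j$ that are contained in $X$. By (R1) and
(R2), the set $X$ contains either all or at most one of the $k+1$ legs adjacent to any given
hub. So it contains all $d$ children of the hub if it contains both parents, no child if it
contains exactly one parent, and at most one child otherwise. In particular, $x_0=1$ would
imply $T\subseteq X$, so $x_0\leq r/(r+1)$ by (R3). Among the pairs of legs on level $j$, a
fraction of at most $x_j^2$ have both members in $X$, and a fraction of at most $(1-x_j)^2$
have neither member in $X$. Therefore
\[ x_{j+1}\leq x_j^2+\frac{(1-x_j)^2}{d}. \]
In terms of $y_j\coloneqq(kx_j-1)/d$, this inequality reads $y_{j+1}\leq y_j^2$. Since
$y_j\geq-1/d$ for all $j$ and $y_0\leq x_0$, induction gives
$|y_j|\leq\max\{1/d,(r/(r+1))^{2^j}\}$. By the choice of $J$ we obtain $y_J\leq 1/d^2$,
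that is, $x_J\leq 1/d$.

By (R1), a vertex of $H$ can belong to $X$ only if the three legs of its triple are
contained in $X$. So $X$ contains at most $h/d^3$ vertices of $H$. The number of vertices
outside $H$ and the legs on level $J$ does not depend on $u$. Using
$n\geq \ell L+h=(k+1)\ell L/3$, we conclude that as $u\to\infty$,
\[ |X|\leq\frac{\ell L}{d}+\frac{h}{d^3}+O(1)
   \leq\Bigl(3+\frac{k-2}{(k-1)^2}\Bigr)\frac{n}{k^2-1}+O(1)
   \leq\frac{13n}{4(k^2-1)}+O(1). \]
Since $k\geq 3$, this is less than $4n/k^2$ for all large $u$. \qed

\end{document}
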